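# Sharp Constraint Ranges for Consistency and Model Choice in Parsimonious Gaussian Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how far the constraints on the covariance matrices of a Gaussian mixture can be relaxed as the sample size $N$ grows. The results cover the fourteen parsimonious models and the intermediate models of Rodríguez-Vítores and Matrán, whose consistency theorem assumes fixed size and shape constraints and a unique maximizer. We show that, for distributions with finite entropy and second moment, neither uniqueness nor a shape constraint is needed, and the size constraint may grow like $e^{o(N)}$. This range is optimal, and we locate the transition at exponential growth. For data from a Gaussian mixture, we prove that BIC is strongly consistent without compactness assumptions and with up to $N/2$ candidate components. In dimension $d$, with subpolynomial shape constraints, this holds when the size constraint grows like $N^a$ with $a<1+2/d$, and it fails when $a>1+2/d$.

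## 1 Introduction

This paper concerns the asymptotic behaviour of constrained maximum likelihood in model-based clustering. Given observations $Y_1,\dots,Y_N$ in $\mathbb R^d$, a mixture with $K$ components is fitted by maximizing

$$\sum_{i=1}^N\log\Bigl(\sum_{k=1}^K\pi_k\,\phi(Y_i\mid\mu_k,\Sigma_k)\Bigr).$$

This function is unbounded, because a component can collapse onto an observation. García-Escudero, Mayo-Iscar and Riani (2020) prevent this by imposing

$$\frac{\max_k\gamma_k}{\min_k\gamma_k}\le c_{vol},\qquad \frac{\lambda_{\max}(\Sigma_k)}{\lambda_{\min}(\Sigma_k)}\le c_{sh}\quad(k=1,\dots,K),\tag{1}$$

where $\gamma_k=\det(\Sigma_k)^{1/d}$ is the size of the $k$th component.

Rodríguez-Vítores and Matrán (2023) combine (1) with a grouping of the covariance matrices into $G$ classes, each obeying a parsimonious level of Celeux and Govaert (1995). For fixed constants in (1) they obtain existence of a population maximizer, and strong consistency when it is unique. They choose among their models with the Bayesian Information Criterion (BIC), and support this choice by simulation.

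Consistency under fixed constraints has also been established by García-Escudero et al. (2015) and, for elliptical mixtures, by Coretto and Hennig (2025). Fixed constants may exclude the true distribution, and Hathaway (1985) asked how fast they can be relaxed. For correctly specified univariate mixtures, Tan, Chen and Zhang (2006) allow ratios up to $\exp(C\log^2N)$. Tanaka (2006) allows $\exp(N^\alpha)$ for any $\alpha<1$, which is the widest range known to us. Chen and Tan (2009) treat the multivariate case with a penalty instead.

Consistency of BIC is harder, because overfitted mixtures are not regular models (Hartigan, 1985). Keribin (2000) assumes a compact parameter space, a bounded order, and linear independence conditions on derivatives of the component density. Free variances obstruct such conditions, since the heat equation relates derivatives in the mean and in the variance. Gassiat and van Handel (2013) remove the bound on the order for location mixtures whose means lie in a fixed or slowly growing ball. Nguyen and Nguyen (2025) cover unknown covariances on compact parameter sets, with bounded order and a penalty larger than that of BIC.

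Our aim is to find the full range of constraints for both problems. Section 2 fixes the notation. Section 3 answers Hathaway's question in every dimension, allowing misspecification. Section 4 treats the likelihood ratio and BIC, and Section 5 lists what remains open. The proofs are in Appendices A and B.

## 2 Parsimonious Models with Varying Constraints

Let $Y,Y_1,Y_2,\dots$ be independent with law $P$. Let $P_N$ be the empirical measure, and write $P_Ng=\int g\,dP_N$. A component is a pair $\xi=(\mu,\Sigma)$, with density $\phi_\xi$ and size $\gamma=\det(\Sigma)^{1/d}$.

In the decomposition $\Sigma=\gamma\beta\Lambda\beta^T$, a *level* $\mathscr M$ declares size, shape and orientation to be equal across components (E), variable (V) or, for the last two, the identity (I). We say that $\mathscr M$ has *variable size* if its first letter is V.

A *model* is a triple $\mathfrak m=(K,G,\mathscr M)$ with $G\le K$. It requires that the $K$ covariance matrices can be divided into at most $G$ classes, each obeying $\mathscr M$. The classical models have $G=1$. The levels VEE and VVE give the models G-PROP and G-CPC.

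To avoid label switching we work with mixing measures and weak convergence. Write

$$Q=\sum_{k=1}^K\pi_k\delta_{\xi_k},\qquad f_Q=\sum_{k=1}^K\pi_k\phi_{\xi_k},\qquad L(Q)=\int\log f_Q\,dP,\qquad L_N(Q)=P_N\log f_Q .$$

Weights may vanish and components may coincide. For $c,s\in[1,\infty]$, let $\mathcal Q_{\mathfrak m}(c,s)$ be the set of such $Q$ that satisfy $\mathfrak m$ and (1) with $c_{vol}=c$ and $c_{sh}=s$. For the unrestricted level VVV we write $\mathcal Q_K(c,s)$.

Put $\mathfrak m_k=(k,\min(G,k),\mathscr M)$. We use three facts.

- **(F1)** $\mathcal Q_{\mathfrak m_k}(c,s)$ increases with $k$, because a component can be repeated.
- **(F2)** Suppose $(\xi_1^N,\dots,\xi_K^N)$ satisfies $\mathfrak m$ with constants tending to $(c,s)$, and $\xi_k^N\to\xi_k$ for $k\in I$. Then every probability on $\{\xi_k:k\in I\}$ lies in $\mathcal Q_{\mathfrak m_{|I|}}(c,s)$. To see this, pass to a subsequence on which the classes are constant and the orthogonal matrices converge.
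- **(F3)** The density $f_Q$ determines $Q$ (Yakowitz and Spragins, 1968).

At sample size $N$ we use constants $(c_N,s_N)$. Each of the two sequences is either constant or tends to infinity, and $s_N=\infty$ is allowed. Their limits are denoted by $(c,s)$. An *estimator* is any $\hat Q_N\in\mathcal Q_{\mathfrak m}(c_N,s_N)$ whose value of $L_N$ is within $o(1)$ of the supremum over that set.

We call $\hat Q_N$ *consistent* if, almost surely, every subsequence has a further subsequence converging to a maximizer of $L$ on $\mathcal Q_{\mathfrak m}(c,s)$. If the maximizer is unique, this is almost sure convergence.

## 3 Model-Based Clustering

### 3.1 Existence and Consistency

**Theorem 1.** *Let $\mathfrak m$ be any model and let $E\|Y\|^2<\infty$. Assume one of the following.*

- *(a) $c,s<\infty$, and $P$ is not concentrated on $K$ points.*
- *(b) $c<\infty$, and $P$ gives no mass to hyperplanes.*
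- *(c) $P$ has a density $f_P$ with $\int f_P\log^+f_P<\infty$, and $\log c_N=o(N)$.*

*Then $L$ attains its maximum $L_K^*$ on $\mathcal Q_{\mathfrak m}(c,s)$, every estimator is consistent, and $L_N(\hat Q_N)\to L^*_K$ almost surely.*

Case (a) is essentially known, and contains the existence and consistency theorems of Rodríguez-Vítores and Matrán. Cases (b) and (c) place no restriction on $s_N$. In case (c) with $c=s=\infty$, the target is the unconstrained Kullback–Leibler projection of $P$ onto the model.

**Remark 1.** The assumptions on $P$ cannot simply be dropped. If $E\|Y\|^2=\infty$, then $L\equiv-\infty$. If $d=1$ and $f_P(y)\propto|y|^{-1}\log^{-3/2}(1/|y|)$ on $(-1/2,1/2)$, then $L$ is unbounded on $\mathcal Q_2(\infty,\infty)$. Indeed, a component $N(0,\varepsilon^2)$ contributes a term of order $\sqrt{\log(1/\varepsilon)}$.

### 3.2 Exponentially Growing Constraints

Let $L_k^*$ be the maximum of $L$ on $\mathcal Q_{\mathfrak m_k}(\infty,s)$. Let $k_0$ be the least $k$ with $L_k^*=L_K^*$, and define

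$$\tau^*=\frac2d\,\min_{k<k_0}\frac{L^*_{k_0}-L^*_k}{k_0-k},$$

with $\tau^*=\infty$ if $k_0=1$.

**Theorem 2.** *Let $\mathscr M$ have variable size, and let $P$ have a finite second moment and a density as in (c). Suppose that $N^{-1}\log c_N\to\tau\in(0,\infty)$ and $\log s_N=o(N)$. Then, almost surely,*

$$L_N(\hat Q_N)\to\max_{1\le k\le K}\Bigl\{L_k^*+(K-k)\frac{d\tau}2\Bigr\}.\tag{2}$$

*Moreover, every subsequence of $\hat Q_N$ has a further subsequence converging to a maximizer of $L$ on $\mathcal Q_{\mathfrak m_k}(\infty,s)$, for some $k$ attaining (2). In particular, $\hat Q_N$ is consistent if $\tau<\tau^*$. If $\tau>\tau^*$, none of its limit points maximizes $L$ on $\mathcal Q_{\mathfrak m}(\infty,s)$.*

Thus a collapsing component is worth exactly $d\tau/2$, and the estimator gives up genuine components whenever they are worth less. Since $\tau^*$ can be arbitrarily small, the range in Theorem 1(c) is optimal.

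**Corollary 1.** *Let $K\ge2$, let $\mathscr M$ have variable size, let $c_N<\infty$, and let $s_N$ be arbitrary. The estimator is consistent for every Gaussian mixture in the model if and only if $\log c_N=o(N)$.*

## 4 Model Choice

In this section $P$ has density $f_0=f_{Q_0}$, where $Q_0$ has exactly $K_0$ atoms. A model is *correct* if $Q_0\in\mathcal Q_{\mathfrak m}(c,s)$. Put

$$\mathrm{LR}_N(Q)=2\sum_{i=1}^N\log\frac{f_Q(Y_i)}{f_0(Y_i)},\qquad h^2(f,f_0)=\int\bigl(\sqrt f-\sqrt{f_0}\bigr)^2 .$$

### 4.1 The Likelihood Ratio

**Theorem 3.** *For each $A\ge1$ there is a constant $C=C(d,f_0,A)$ with the following property. Almost surely, for all large $N$, and simultaneously for all $K\le N/2$, all $c',s'\in[1,N^A]$ and all $Q\in\mathcal Q_K(c',s')$,*

$$\mathrm{LR}_N(Q)\le d\,(K-K_0)_+\log c'+CK\log(s'\log N),\tag{3}$$

*and, whenever $\mathrm{LR}_N(Q)\ge-2$,*

$$h^2(f_Q,f_0)\le \frac{CK\log(c's'\log N)}{N}.\tag{4}$$

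*Conversely, let $\mathfrak m$ be a fixed correct model with variable size, and let $c_N<\infty$. Then, almost surely,*

$$\sup_{\mathcal Q_{\mathfrak m}(c_N,s_N)}\mathrm{LR}_N\ge d\,(K-K_0)\log c_N-O(\log\log N).\tag{5}$$

**Remark 2.** For fixed constraints that admit $Q_0$, the maximum likelihood density converges at the almost sure Hellinger rate $\sqrt{K\log\log N/N}$. The law of the iterated logarithm shows that $\log\log N$ cannot be removed, even for $K=K_0=1$. Standard entropy arguments lose powers of $\log N$ when covariances are unknown (see Ho and Nguyen, 2016). For Gaussian location mixtures, Hundrieser and Manole (2026) obtain rates without logarithmic factors.

### 4.2 Consistency of BIC

The number of parameters of $\mathfrak m$ is $\mathrm{df}(\mathfrak m)=Kq+Gq'-1$. Here $q$ counts the parameters specific to a component, and $q'$ those common to a class. Every level has $q\ge d+1$. Levels with variable size have $q\ge d+2$, with equality for VEE. Define

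$$\mathrm{BIC}(\mathfrak m)=2N\sup_{\mathcal Q_{\mathfrak m}(c_N,s_N)}L_N-\mathrm{df}(\mathfrak m)\log N .$$

We maximize BIC over the fourteen classical models and all G-PROP and G-CPC models, with $K\le N/2$. Some bound on $K$ is unavoidable, since the likelihood is unbounded for $K\ge N$.

**Theorem 4.** *Suppose that $Q_0\in\mathcal Q_{K_0}(c,s)$, that $\log s_N=o(\log N)$, and that $\log c_N/\log N\to a<\infty$.*

- *(i) If $a<1+2/d$, then almost surely, for all large $N$, the selected model is correct, has $K=K_0$, and has the fewest parameters among the correct candidates.*
- *(ii) If $a>1+2/d$, the selected number of components tends to infinity almost surely.*

Fixed constraints correspond to $a=0$. In case (i), Theorem 1 shows that the estimator in the selected model converges to $Q_0$. By the argument for (F2), the fitted classes are eventually a valid grouping of the true covariance matrices.

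### 4.3 Removing the Shape Constraint

Without a shape constraint, a flat component can pass through $d$ observations at once. This changes the leading constant.

**Theorem 5.** *Fix $K$ and $A$. There is a constant $C$ such that, almost surely, for all large $N$ and all $c'\in[1,N^A]$,*

$$\sup_{\mathcal Q_K(c',\infty)}\mathrm{LR}_N\le d^2(K-K_0)_+\log c'+C\log\log N.$$

*If $Q_0\in\mathcal Q_K(c',\infty)$, the reverse inequality holds with $-C$ in place of $C$.*

**Corollary 2.** *Restrict the search to $K\le\bar K$, for a fixed $\bar K>K_0$. Suppose that $Q_0\in\mathcal Q_{K_0}(c,s)$ and $\log c_N/\log N\to a<\infty$.*

- *(i) If $a<(d+2)/d^2$, the conclusion of Theorem 4(i) holds for arbitrary $s_N$.*
- *(ii) Let $s_N=\infty$, let only VVV models compete, and put $a^*=(d+1)(d+2)/(2d^2)$. Almost surely, BIC eventually selects $K_0$ if $a<a^*$, and $\bar K$ if $a>a^*$.*

## 5 Conclusions and further directions

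Estimation and model choice tolerate very different size constraints. The estimator remains consistent up to the exponential scale, whereas BIC breaks down at an explicit power of $N$. For continuous data and bounded order, neither task needs a shape constraint.

We have not decided the critical cases $\tau=\tau^*$ and $a=1+2/d$. Without a shape constraint, we have found the exact BIC exponent only for VVV with bounded order. Section 4 assumes that the data come from a Gaussian mixture. All results concern global or nearly global maximizers, so they give no guarantee for a particular run of the EM algorithm.

## A Theoretical results on consistency

Throughout the appendices, $C$ and $\kappa$ denote positive nonrandom constants that may change from line to line. The proofs in this appendix follow the usual compactification scheme, as in García-Escudero et al. (2015). The additional ingredient is a uniform bound on what a narrow component can gain.

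### A.1 The Contribution of One Component

**Lemma 1.** *Let $P$ have a finite second moment and a density as in (c). For every $\varepsilon>0$ there is $t\ge0$ such that, almost surely, for all large $N$ and all $\xi$,*

$$P_N(\log\phi_\xi-t)_+\le\varepsilon+\frac{2d^2}{N}\log^+\frac1\gamma.\tag{6}$$

*If moreover $\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)\le s'$, then*

$$P_N(\log\phi_\xi-t)_+\le\varepsilon+\frac{d}{2N}\log^+\frac1\gamma+\frac{2d^2}{N}\log s'.\tag{7}$$

*Proof.* Let $\phi_0$ be the standard normal density and put $\zeta=\log(f_P/\phi_0)$. Then $E\zeta(Y)_+<\infty$.

For $m\ge4d$ points with empirical covariance matrix $V$, we have $\sup_\xi\prod_i\phi_\xi(y_i)^{1/2}\le\det(V)^{-m/4}$. If the points are standard normal, $\det(mV)$ is a product of independent variables $\chi^2_{m-1},\dots,\chi^2_{m-d}$. For $3m/4\le\nu\le m$, Stirling's formula gives

$$E(\chi_\nu^2/m)^{-m/4}=(m/2)^{m/4}\,\frac{\Gamma(\nu/2-m/4)}{\Gamma(\nu/2)}\le C^m .$$

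Hence, for $S\subset\{1,\dots,N\}$ with $|S|\ge4d$, the variable

$$X_S=\sup_\xi\prod_{i\in S}\phi_\xi(Y_i)^{1/2}e^{-\zeta(Y_i)}$$

satisfies $EX_S\le C^{|S|}$. It follows that $E\sum_S(\varepsilon/C)^{|S|}X_S\le e^{\varepsilon N}$. By Markov's inequality and Borel–Cantelli, this sum is eventually at most $e^{2\varepsilon N}$.

Now take $S=\{i:\log\phi_\xi(Y_i)>t\}$. If $|S|\ge4d$, the bound on $X_S$ yields

$$P_N(\log\phi_\xi-t)_+\le P_N\bigl(2\zeta+2\log(C/\varepsilon)-t\bigr)_++4\varepsilon .$$

For a large fixed $t$, the strong law makes this eventually at most $5\varepsilon$. If $|S|<4d$, we use $\phi_\xi\le\gamma^{-d/2}$ for each term. Renaming $\varepsilon$ proves (6).

For (7), only the case $|S|<4d$ remains. One of any two points $y,y'$ is at distance at least $\|y-y'\|/2$ from $\mu$. Therefore

$$\min\{\phi_\xi(y),\phi_\xi(y')\}\le\gamma^{-d/2}e^{-\|y-y'\|^2/(8s'\gamma)}\le C\,s'^{\,d/2}\|y-y'\|^{-d}.$$

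Almost surely $\max_{i\le N}\zeta(Y_i)_+=o(N)$. Since $f_P\le e^\zeta$, for every $\eta>0$ we also have

$$\Pr\bigl(\|Y_1-Y_2\|\le e^{-2\eta N},\ \zeta(Y_2)\le\eta N\bigr)\le Ce^{-\eta N}.$$

By Borel–Cantelli, the first $N$ observations are separated by at least $e^{-o(N)}$. So, except for the largest, every value $\log\phi_\xi(Y_i)$ is at most $\frac d2\log s'+o(N)$, uniformly in $\xi$. This gives (7). ∎

### A.2 Compactness

**Lemma 2.** *Assume the hypotheses of Theorem 1, and put $\tau=0$, or those of Theorem 2. Fix $b>0$. Almost surely the following statements hold.*

- *(i) For large $N$, $L_N\le C$ on $\mathcal Q_{\mathfrak m}(c_N,s_N)$, and $L_N(Q)\ge-b$ implies $\max_k\gamma_k\ge\kappa$.*
- *(ii) Let $Q_N\in\mathcal Q_{\mathfrak m}(c_N,s_N)$ satisfy $L_N(Q_N)\ge-b$ for infinitely many $N$. Along a subsequence of these, the weights converge to limits $\pi_k$, the components with indices in some set $I$ converge to limits $\xi_k$, and*

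$$\limsup L_N(Q_N)\le\int\log\Bigl(\sum_{k\in I}\pi_k\phi_{\xi_k}\Bigr)dP+(K-|I|)\frac{d\tau}2.\tag{8}$$

*Proof.* (i) In case (a), call a ball of radius $w$ *thin*. In the other cases, use this word for the $w$-neighbourhood of a hyperplane. By tightness and compactness, for small $w>0$ every union of $K$ thin sets has probability at most $1-2w$. These unions form a Vapnik–Chervonenkis class, so eventually they all have $P_N$-mass at most $1-w$.

Put $\bar\gamma=\max_k\gamma_k$. We always have $\lambda_{\min}(\Sigma_k)\le\gamma_k$, and in case (a) also $\lambda_{\max}(\Sigma_k)\le s\gamma_k$. Thus, outside one thin set,

$$\phi_{\xi_k}\le\gamma_k^{-d/2}e^{-2\kappa/\gamma_k}\le Ce^{-\kappa/\bar\gamma}.$$

Moreover, $P_N\log^+f_Q\le C+C\log^+(1/\bar\gamma)$. When $c<\infty$, this follows from $f_Q\le(c/\bar\gamma)^{d/2}$. Otherwise it follows from (6) and $\log c_N=O(N)$. Hence

$$L_N(Q)\le C+C\log^+(1/\bar\gamma)-w\kappa/\bar\gamma,$$

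which proves (i).

(ii) Choose a subsequence on which the weights converge and each component either converges or leaves every compact set. Let $I$ index the convergent components, and put $g=\sum_{k\in I}\pi_k\phi_{\xi_k}$.

By (i), all sizes are at least $\kappa/c_N$. Given $\varepsilon>0$, we can therefore choose $t>1$ with $e^t>\sup g+2$ and

$$\limsup P_N(\log f_{Q_N}-t)_+\le\varepsilon+(K-|I|)\,d\tau/2.\tag{9}$$

If $c<\infty$, this holds because the densities are uniformly bounded. Otherwise, apply (6) for Theorem 1, or (7) for Theorem 2, to each component outside $I$. The components in $I$ are eventually bounded by $e^t$.

Fix $\eta\in(0,1)$ and $k\notin I$. We claim that $P_N(\phi_{\xi_k^N}>\eta)\to0$. If the least eigenvalue stays bounded below, the density tends to zero uniformly on bounded sets. If the least eigenvalue tends to zero, which cannot happen in case (a), the set $\{\phi_{\xi_k^N}>\eta\}$ lies in a slab of vanishing width. In both cases the claim follows.

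Consequently $f_{Q_N}\le g+2\eta$ outside a set of vanishing $P_N$-mass. Since $P_N\to P$ weakly,

$$\limsup P_N\min(\log f_{Q_N},t)\le\int\log(g+2\eta)\,dP.$$

Add (9) and let $\eta,\varepsilon\downarrow0$. ∎

### A.3 Proofs of Theorems 1 and 2 and Corollary 1

*Proof of Theorem 1.* Let $L^*_K$ be the supremum of $L$, which exceeds $-\infty$ by the moment assumption. The strong law, applied along a countable maximizing sequence, gives $\liminf L_N(\hat Q_N)\ge L_K^*$.

Apply Lemma 2 to any subsequence, and put $\alpha=\sum_{k\in I}\pi_k$. By (8), $\alpha>0$. The measure $Q=\alpha^{-1}\sum_{k\in I}\pi_k\delta_{\xi_k}$ belongs to $\mathcal Q_{\mathfrak m}(c,s)$ by (F1) and (F2). Along the extracted subsequence,

$$L_K^*\le\limsup L_N(\hat Q_N)\le\log\alpha+L(Q)\le\log\alpha+L_K^*.$$

As $L(Q)$ is finite, we get $\alpha=1$ and $L(Q)=L_K^*$. Hence $\hat Q_N\to Q$ along this subsequence, and all the assertions follow. ∎

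*Proof of Theorem 2.* Fix $Q\in\mathcal Q_{\mathfrak m_k}(c,s)$, and let $\Sigma_1$ be its covariance matrix of largest size. For a set $S$ of $K-k$ indices, put

$$Q'=\Bigl(1-\frac{|S|}N\Bigr)Q+\frac1N\sum_{i\in S}\delta_{(Y_i,\,\Sigma_1/c_N)}.$$

Place the new components in the class of $\Sigma_1$. Since sizes are variable, $Q'\in\mathcal Q_{\mathfrak m}(c_N,s_N)$ for large $N$. Using $(N-|S|)\log(1-|S|/N)\ge-|S|$, we obtain

$$NL_N(Q')\ge NL_N(Q)+\sum_{i\in S}\log\frac{\kappa\,c_N^{d/2}}{Nf_Q(Y_i)}.\tag{10}$$

As $f_Q$ is bounded, $\liminf L_N(\hat Q_N)$ is at least the maximum in (2).

For the converse, take $\alpha$ and the normalized limit measure as in the previous proof. By (8) and (F2),

$$\limsup L_N(\hat Q_N)\le\log\alpha+L^*_{|I|}+(K-|I|)\,d\tau/2 .$$

Thus $\alpha=1$, the index $|I|$ attains (2), and the limit measure attains $L^*_{|I|}$.

Finally, no $k>k_0$ attains (2). The index $k_0$ is the only maximizer if $\tau<\tau^*$, and is not a maximizer if $\tau>\tau^*$. ∎

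*Proof of Corollary 1.* Sufficiency is Theorem 1(c). Conversely, suppose that $\log c_N\ge\tau N$ along a subsequence, with $\tau>0$. Let $P$ have mixing measure $Q_0$, with $K$ distinct atoms, identity covariances, and means so close to zero that $L(Q_0)<\int\log\phi_0\,dP+d\tau/2$.

Applying (10) with $k=1$ gives $\liminf L_N(\hat Q_N)>L(Q_0)$ along that subsequence. By (F3), $Q_0$ is the only maximizer of $L$. If $\hat Q_N\to Q_0$, all $K$ components converge after relabelling, so $f_{\hat Q_N}\to f_{Q_0}$ uniformly. This gives $\limsup L_N(\hat Q_N)\le L(Q_0)$, a contradiction. ∎

## B Theoretical results on model choice

We approximate mixtures by polynomials in their parameters, and reduce a supremum of likelihood ratios to a short sum. Several ingredients are borrowed:

- Hellinger localization follows Wong and Shen (1995).
- Taylor approximation of Gaussian mixtures is used by Ghosal and van der Vaart (2001).
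- Expected suprema of likelihood ratios are the sums of Shtarkov (1987).
- Truncation of a likelihood ratio at low degree comes from the method developed in Hopkins (2018).
- Inequality (11) is the classical property of Fekete points. Barvinok (2014) uses a related dimension count.

### B.1 Polynomial Families

Let $T\subset\mathbb R^p$ be compact and nonempty. For every $m$ there are at most $\binom{m+p}p$ points $\theta_j\in T$ such that

$$\sup_T|F|\le\sum_j|F(\theta_j)|\quad\text{for every polynomial $F$ of degree at most $m$.}\tag{11}$$

Indeed, take a basis of these polynomials restricted to $T$, and choose points that maximize the absolute value of the evaluation determinant. By Cramer's rule, the associated Lagrange functions are bounded by one on $T$.

Let $g_\theta(y)$ be a polynomial in $\theta$ of degree at most $D$, whose coefficients are integrable functions of $y$. Assume that $g_\theta\ge0$ and $\int g_\theta\le1$ for $\theta\in T$. Put

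$$H(\theta)=1-\int\sqrt{g_\theta f_0},\qquad Z_n(\theta)=\prod_{i=1}^n\frac{g_\theta(Y_i)}{f_0(Y_i)}.$$

Then $\int g_\theta\ge1-2H$ and $h^2(g_\theta,f_0)\le2H$. Both $Z_n(\theta)$ and $e^{nH(\theta)}\sqrt{Z_n(\theta)}$ are nonnegative supermartingales starting at one. Since $Z_n$ has degree at most $nD$, inequality (11) gives

$$E\sup_TZ_n\le\binom{nD+p}p,\qquad E\sup_T\sqrt{Z_n}\le\binom{nD+p}p\,e^{-n\min_TH}.\tag{12}$$

Near $f_0$, the degree $nD$ can be replaced by a much smaller one.

**Proposition 1.** *Let $\Delta\ge p$ be an integer such that $NH\le\Delta$ on $T$, and put $B=\binom{80\Delta D+p}{p}$. There are at most $B$ nonrandom points $\theta_j\in T$, and random variables $W_n\ge0$ with $EW_n\le3Be^{-\Delta}$, such that*

$$\sup_TZ_n\le\sum_jZ_n(\theta_j)+W_n\qquad(n\le N).$$

*Proof.* Put $x_i=g_\theta(Y_i)/f_0(Y_i)-1$, and write

$$\prod_{i\le n}(1+zx_i)=\sum_m\sigma_m(\theta)z^m .$$

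Then $Z_n=\sum_m\sigma_m$, and $\sigma_m$ has degree at most $mD$ in $\theta$. We use the elementary inequalities

$$|1+w|\le1+\operatorname{Re}w+\min(|w|^2/2,\,2|w|),\qquad \min(x^2,|x|)\le6(\sqrt{1+x}-1)^2,$$

valid for $w\in\mathbb C$ and $x\ge-1$. For $|z|=e$ they give

$$E|1+zx_1|\le1+2eH+72H\le1+78H .$$

By Cauchy's formula and independence, $E|\sigma_m(\theta)|\le e^{78\Delta-m}$ for all $\theta\in T$. With $B_m=\binom{mD+p}p$, inequality (11) yields $E\sup_T|\sigma_m|\le B_me^{78\Delta-m}$.

Let $m_0=80\Delta$ and $V=\sum_{m>m_0}\sigma_m$. Take the points $\theta_j$ of (11) for degree $m_0D$, and apply (11) to $Z_n-V$. This gives the asserted inequality with

$$W_n=\sum_j|V(\theta_j)|+\sup_T|V| .$$

For $m>m_0$ we have $B_m\le B(m/m_0)^p\le Be^{(m-m_0)/2}$. Hence

$$EW_n\le Be^{-2\Delta}\sum_{k\ge1}(e^{-k}+e^{-k/2})\le3Be^{-\Delta}.\qquad∎$$

### B.2 Two Geometric Lemmas

Write $v(\xi)=\gamma^{d/2}$ for the volume of a component.

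**Lemma 3.** *There is a map $\xi\mapsto\xi^\circ=(\mu^\circ,\Sigma^\circ)$ onto a countable set of* cells *with the following properties.*

- *(i) The quadratic polynomial $\omega_\xi=\log(\phi_\xi/\phi_{\xi^\circ})$ satisfies $|\omega_\xi(y)|\le(1+\|z\|^2)/8$, where $z=(\Sigma^\circ)^{-1/2}(y-\mu^\circ)$.*
- *(ii) The number of cells used by a set $\mathcal X$ of components is at most*

$$C\int_{\mathcal X^+}\det(\Sigma)^{-(d+2)/2}\,d\mu\,d\Sigma .$$

*Here $\mathcal X^+$ consists of the $(\mu,\Sigma)$ such that $\Sigma'/2\le\Sigma\le2\Sigma'$ and $\|\mu-\mu'\|^2\le\lambda_{\max}(\Sigma')$ for some $(\mu',\Sigma')\in\mathcal X$.*

*Proof.* The affine group acts transitively on Gaussian distributions. It preserves the Fisher metric and the displayed measure. For a small $\varepsilon=\varepsilon(d)$, take a maximal $\varepsilon$-separated set and map each $\xi$ to a nearest point of it.

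By invariance, it suffices to check (i) for $\xi^\circ=(0,I)$, where it follows from continuity. The balls of radius $\varepsilon/2$ around the cells used are disjoint, have equal measure, and lie in $\mathcal X^+$. This proves (ii). ∎

For each cell put $\psi_{\xi^\circ}=\phi_{\xi^\circ}e^{(1+\|z\|^2)/4}$. Its integral is $e^{1/4}2^{d/2}$.

**Lemma 4.** *There is $\kappa>0$, depending only on $f_0$, such that every $K$-component Gaussian mixture $f$ with $\|f-f_0\|_1\le\kappa$ has at least $K_0$ components of volume at least $\kappa/K$.*

*Proof.* Let $\eta$ be the infimum of $\int(f_0-g)_+$ over mixtures $g$ with fewer than $K_0$ components and total weight at most one. We claim that $\eta>0$. As in the proof of Lemma 2, along a subsequence of a minimizing sequence each component either converges or tends to zero in $P$-measure. If $\eta=0$, the limit satisfies $g\ge f_0$ and $\int g\le1$. Then $g=f_0$, contradicting (F3).

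Suppose that fewer than $K_0$ components of $f$ have volume at least $\kappa/K$, and let $g$ be their weighted sum. Summing over the other components,

$$\int\min(f-g,f_0)\le\sum_k\int\sqrt{\pi_k\phi_{\xi_k}f_0}\le C\sum_k\sqrt{\pi_kv(\xi_k)}\le C\sqrt\kappa .$$

Hence $\|f-f_0\|_1\ge\int(f_0-f)_+\ge\eta-C\sqrt\kappa$, which exceeds $\kappa$ when $\kappa$ is small. ∎

### B.3 Proof of Theorem 3

Denote the sample size by $n$, and treat together all $n\in(N/2,N]$, where $N$ is a power of two. By Borel–Cantelli, we may discard events of total probability $O(\log^{-2}N)$ in each block.

By rounding up, it suffices to treat constraints that are powers of two in $[1,2N^A]$. In this proof we call them $c$ and $s$. Put

$$R=\log N,\qquad\Omega=s\log N,\qquad\mathbb B=\{\|y\|\le R\}.$$

Call $f=f_Q$ *competitive* if $\mathrm{LR}_n(Q)\ge-2$. Only these mixtures need to be considered. Eventually, all of $Y_1,\dots,Y_N$ lie in $\mathbb B$, and $\sum_{i\le n}\log f_0(Y_i)\ge-Cn$.

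**Step 1: a lower bound on volumes.** Put $r_K=(K\log^3N)^{-1/d}$. The expected number of pairs among $Y_1,\dots,Y_N$ at distance at most $2r_K$ is $O(N^2/(K\log^3N))$. Apply Markov's inequality for dyadic $K$ and use monotonicity. We may then assume that, for every $K\le N$, there are fewer than $N^2/(100K)$ such pairs.

Suppose that $K\le n/2$ balls of radius $r_K$ contain $m\ge3n/4$ of the first $n$ observations. By convexity, the number of such pairs is then at least

$$\frac m2\Bigl(\frac mK-1\Bigr)\ge\frac{m^2}{6K}>\frac{N^2}{100K},$$

which is impossible. So at least $n/4$ observations are farther than $r_K$ from all the means. For a competitive mixture with largest size $\bar\gamma$, it follows that

$$-C\le\frac d2\log\frac c{\bar\gamma}-\frac{r_K^2}{8s\bar\gamma}.$$

Since $\log(cs/r_K^2)\le C\log N$, this forces $r_K^2/(s\bar\gamma)\le C\log N$. Thus every component has volume at least

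$$v_-=c^{-d/2}K^{-1}\Omega^{-C}\ge N^{-C}.$$

From now on we consider only mixtures with this property.

**Step 2: polynomial approximation.** Call a component *visible* if $\sup_{\mathbb B}\phi_\xi>N^{-2}$. A visible component has $\gamma\le N^{4/d}$ and $\|\mu\|\le R+C\sqrt{s\gamma\log N}$.

By Lemma 3(ii), the visible components with $\gamma\in[t,2t)$ use at most

$$C\bigl(R+\sqrt{st\log N}\bigr)^d(st)^{d(d+1)/2}\,t^{-d(d+2)/2}\le\Omega^C(1+t^{-d/2})$$

cells. Summing over dyadic $t$, those of volume at least $v$ use at most $\Omega^C/v$ cells, for $v\le1$. In total, at most $M=\lceil c^{d/2}K\Omega^C\rceil$ cells are used.

The *configuration* of $f$ is the multiset of cells of its visible components. The number of configurations is at most

$$\binom{M+K}K\le c^{dK/2}\Omega^{CK}\le N^{CK}.\tag{13}$$

Let $\mathcal E(x)=\sum_{j<D}x^j/j!$, so that $|e^x-\mathcal E(x)|\le2^{-D}e^{2|x|}$. For a fixed configuration, define $g_\theta$ by

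$$\Bigl(1+\frac1N\Bigr)g_\theta=\sum_{k\text{ visible}}\pi_k\Bigl[\phi_{\xi_k^\circ}\,\mathcal E(\omega_{\xi_k})+2^{-D}\psi_{\xi_k^\circ}\Bigr]+N^{-2}1_{\mathbb B}.\tag{14}$$

The parameter $\theta$ lists the weights and the coefficients of the $\omega_{\xi_k}$. We pad it to dimension $p=K\bigl(1+\binom{d+2}2\bigr)$. Let $T$ be the closure of the set of parameters that occur. It is compact, and $g_\theta$ has degree at most $D$.

Take $D=\lceil C\log N\rceil$. By Lemma 3(i), the right side of (14) dominates the visible part of $f$ everywhere, and exceeds it by a function of integral at most $1/N$. It also dominates $f$ on $\mathbb B$. Hence $g_\theta\ge0$ and $\int g_\theta\le1$ on $T$, and

$$\prod_{i\le n}\frac{f(Y_i)}{f_0(Y_i)}\le eZ_n(\theta).\tag{15}$$

In particular, a competitive mixture has $Z_n(\theta)\ge e^{-2}$.

The visible part of $f$ is within $2/N$ of $g_\theta$ in $L^1$. Since $\int g_\theta\ge1-2H$, the remaining part has mass at most $2H+2/N$. So $\|f-g_\theta\|_1\le2H+4/N$, and the triangle inequality gives

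$$h^2(f,f_0)\le8H(\theta)+8/N.\tag{16}$$

**Step 3: localization.** Put $\Delta=\lceil C_1K\log N\rceil$. Apply the second bound in (12) to $T\cap\{NH\ge\Delta\}$, and sum over the configurations. The probability that some parameter in these sets has $Z_n\ge e^{-2}$ is at most $N^{CK}e^{-\Delta/2}$, where $C$ does not depend on $C_1$. For large $C_1$, we may discard these events for all $n,K,c,s$. Thus every competitive mixture has $NH(\theta)\le\Delta$.

**Step 4: the relevant configurations.** Call a configuration *relevant* if it arises from some $f$ with $NH(\theta)\le\Delta$. This notion is nonrandom. We claim that the number of relevant configurations is at most

$$J=c^{d(K-K_0)_+/2}\,\Omega^{CK}.$$

If $K>\log N$, this follows from (13), because $c^{dK_0/2}\le N^C\le\Omega^{CK}$.

If $K\le\log N$, then (16) shows that $\|f-f_0\|_1\to0$ uniformly. By Lemma 4, at least $K_0$ components have volume at least $\kappa/K$. Each of these is invisible or uses one of $\Omega^C$ cells. Each of the other $K-K_0$ components has at most $M+1$ possibilities. This proves the claim.

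**Step 5: maximal inequalities.** Apply Proposition 1 to $T\cap\{NH\le\Delta\}$ for each relevant configuration. Since $\Delta D/p=O(\log^2N)$, we have $B\le(\log N)^{CK}$. The remainders $W_n$ have total expectation at most $N^{CK}e^{-\Delta}$. For large $C_1$, we may therefore assume that their sum is at most $e^{-3}$.

The sum of the $Z_n(\theta_j)$, over all relevant configurations and all $j$, is a nonnegative supermartingale with initial value at most $JB$. By the maximal inequality, it stays below $JB(\log N)^{5K}$, except with probability $(\log N)^{-5K}$. Summing over $K$ and the $O(\log^2N)$ pairs $(c,s)$ gives an exceptional probability $O(\log^{-3}N)$. By (15),

$$\mathrm{LR}_n(Q)\le2\log\bigl(JB(\log N)^{5K}+1\bigr)+2,$$

which proves (3).

For (4), put $\Delta'=C_2K\log(c\,\Omega)$, and apply Proposition 1 instead to the sets $T\cap\{\Delta'\le NH\le\Delta\}$. The remainders are handled as before. If a competitive mixture has its parameter in one of these sets, then $\sum_jZ_n(\theta_j)\ge e^{-2}-e^{-3}\ge e^{-3}$. The supermartingale

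$$\sum e^{nH(\theta_j)}\sqrt{Z_n(\theta_j)},$$

summed over relevant configurations and $j$, then reaches $e^{(\Delta'-3)/2}$. This has probability at most $JBe^{(3-\Delta')/2}$, which is at most $(\log N)^{-5K}$ for large $C_2$. Hence competitive mixtures have $NH\le\Delta'$, and (16) gives (4).

**Step 6: the lower bound.** Let $N$ again denote the sample size. For small $t$, choose $y$ with $f_0(y)=t/e$. Then $\|y\|\le C\sqrt{\log(1/t)}$. Since $\|\nabla\log f_0(x)\|\le C(1+\|x\|)$, we have $t/e^2\le f_0\le t$ on the ball of radius $\kappa/\sqrt{\log(1/t)}$ around $y$. Thus

$$P(f_0\le t)\ge\kappa\,t\log^{-d/2}(1/t).$$

Take $t_N=(\log N)^{d+2}/N$. The number of $i\le N$ with $f_0(Y_i)\le t_N$ is binomial with mean at least $\kappa\log^2N$. By Chernoff's bound and Borel–Cantelli, it tends to infinity almost surely.

By (F2), $\mathfrak m_{K_0}$ is correct. Applying (10) with $Q=Q_0$ and $K-K_0$ of these observations proves (5). ∎

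### B.4 Proof of Theorem 4

A correct candidate exists, for example $(K_0,K_0,\mathrm{VEE})$. Let $\mathfrak m^*$ be a correct candidate with the fewest parameters. Eventually

$$\mathrm{BIC}(\mathfrak m^*)\ge2NL_N(Q_0)-\mathrm{df}(\mathfrak m^*)\log N.$$

(i) Put $\eta=\min(d+1,\,d+2-da)>0$. A candidate without variable size has $G=1$, so it satisfies (1) with $c_{vol}=1$. Also, for $K\ge K_0$,

$$\mathrm{df}(\mathfrak m)\ge\mathrm{df}(\mathfrak m_{K_0})+q(K-K_0).$$

Therefore (3) gives, uniformly over candidates with $K_0\le K\le N/2$,

$$\frac{\mathrm{BIC}(\mathfrak m)-\mathrm{BIC}(\mathfrak m^*)}{\log N}\le-\eta(K-K_0)+\mathrm{df}(\mathfrak m^*)-\mathrm{df}(\mathfrak m_{K_0})+K\,o(1).\tag{17}$$

This excludes all $K$ above some constant, and leaves finitely many models.

If $\mathfrak m$ is incorrect, Theorem 1(c) and (F3) show that its maximal population log-likelihood is strictly less than $L(Q_0)$. So it loses to $\mathfrak m^*$ by an amount of order $N$.

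If $\mathfrak m$ is correct, then $K\ge K_0$ and $\mathfrak m_{K_0}$ is a correct candidate. Hence $\mathrm{df}(\mathfrak m_{K_0})\ge\mathrm{df}(\mathfrak m^*)$. The right side of (17) is then eventually negative, unless $K=K_0$ and $\mathrm{df}(\mathfrak m)=\mathrm{df}(\mathfrak m^*)$.

(ii) Fix $K_1$. By (3), all candidates with $K\le K_1$ satisfy

$$\mathrm{BIC}(\mathfrak m)-2NL_N(Q_0)\le(daK_1+o(1))\log N.$$

For the correct model $(K,K_0,\mathrm{VEE})$, inequality (5) bounds the same difference below by

$$\bigl((da-d-2)K-C-o(1)\bigr)\log N,$$

with $C$ independent of $K$. Since $da>d+2$, a sufficiently large fixed $K$ eventually beats every candidate with at most $K_1$ components. ∎

### B.5 Proofs of Theorem 5 and Corollary 2

We keep the notation of B.3, and constants may now depend on $K$. By Lemma 2(i), every component of a competitive mixture has volume at least $v_-=\kappa c^{-d/2}$. This replaces Step 1. Call a component *short* if $\Sigma\le R^4I$, and *long* otherwise.

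**Short components.** A visible short component has $\|\mu\|\le R^3$. For $v\le1$, the short components with $\|\mu\|\le R^3$ and volume at least $v$ use at most

$$\bigl(R\log(e/v)\bigr)^Cv^{-d}\tag{18}$$

cells. Indeed, Lemma 3(ii) gives the bound $R^Cv^{-d}\int\det(\Sigma)^{-1}d\Sigma$, where the eigenvalues range over $[v^2R^{-C},2R^4]$. In eigenvalue coordinates the Jacobian is at most $R^C$, and (18) follows.

**Long components.** For a visible long $\xi$, write

$$\phi_\xi(y)\,e^{-\|y\|^2/(2R^2)}=\rho\,\phi_{\xi'}(y).$$

Then $\Sigma'\le R^2I$ and $\rho\le\det(I+\Sigma/R^2)^{-1/2}\le1/R$. Comparing the suprema of the two sides gives $v(\xi')\ge\rho v_-$. Together with visibility, this gives $\|\mu'\|\le R^3$.

Define the *index* $j$ by $2^{-j-1}<\rho\le2^{-j}$. Let $u$ and $u_0$ be the multiples of $\psi_{(\xi')^\circ}$ and $1_{\mathbb B}$ that have integral $1/2$. On $\mathbb B$ we have $\phi_\xi\le\lambda_0u_0$ and $\phi_\xi\le u/\lambda_j$, where

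$$\lambda_0=2|\mathbb B|/v_-\ge1,\qquad\lambda_j=\kappa2^j\ge1 .$$

For any $a_i\ge0$, expand the product on the left of (19). Use the first bound for terms with at most $d$ factors $\phi_\xi$, and the second for the other terms. This gives

$$\prod_i\bigl(a_i+\pi\phi_\xi(Y_i)\bigr)\le\lambda_0^d\prod_i\bigl(a_i+\pi u_0(Y_i)\bigr)+\lambda_j^{-d-1}\prod_i\bigl(a_i+\pi u(Y_i)\bigr).\tag{19}$$

Call $u_0$ and the pairs $(j,u)$ *substitutes*, and give them the *costs* $\lambda_0^d$ and $\lambda_j^{-d-1}$. Give cost one to the cell of a short component. By (18), the substitutes of index $j$ have total cost at most $(jR)^C2^{-j}v_-^{-d}$. So all cells and substitutes together have cost at most $R^Cv_-^{-d}$.

**The upper bound.** A configuration is now a multiset of at most $K$ cells and substitutes, and its cost $w$ is the product of their costs. Define $g_\theta$ as in (14), with a term $\pi_ku_0$ or $\pi_ku$ for each substitute. Apply (19) to the long components in turn. For each $f$ we obtain a configuration and a parameter with

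$$\prod_{i\le n}\frac{f(Y_i)}{f_0(Y_i)}\le2^Ke\,w\,Z_n(\theta).\tag{20}$$

The configurations containing an index $j>C_3\log N$ have total cost at most $N^{C-C_3/2}$. For large $C_3$, the first bound in (12) and Markov's inequality show that eventually none of them arises in (20) from a competitive $f$.

There are at most $N^C$ other configurations, each of cost at most $N^C$. Step 3, with threshold $N^{-C}$ in place of $e^{-2}$, therefore shows that competitive mixtures have $NH(\theta)\le\Delta$.

Suppose that $NH(\theta)\le\Delta$. Substitutes have mass $1/2$ and $\int g_\theta\ge1-2H$, so the long and invisible components of $f$ have total weight $O(\Delta/N)$. Replace the long ones by components of volume less than $\kappa/K$, and apply Lemma 4. It follows that $f$ has at least $K_0$ short components of volume at least $\kappa/K$. By (18), the configurations arising in this way have total cost at most

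$$R^C\,v_-^{-d(K-K_0)_+}\le R^C\,c^{\,d^2(K-K_0)_+/2}.$$

Repeat the first part of Step 5, multiplying each $Z_n(\theta_j)$ and $W_n$ by the cost of its configuration. Together with (20), this proves the upper bound.

**The lower bound.** By Step 6, we can choose $K-K_0$ disjoint groups of $d$ observations in $\mathbb B$ with $f_0(Y_i)\le t_N$. For each group, take a Gaussian component centred at one of its points, with variance $R^2$ along a hyperplane containing the group. Choose the remaining variance so that its size is $1/c'$ times the largest size in $Q_0$.

This component has density at least $\kappa\,c'^{\,d/2}$ at all $d$ points of its group. Add these components to $Q_0$ with weights $1/N$, as in (10). The resulting mixture lies in $\mathcal Q_K(c',\infty)$ and satisfies

$$\mathrm{LR}_N\ge d^2(K-K_0)\log c'-C\log\log N .\qquad∎$$

*Proof of Corollary 2.* For (i), repeat the proof of Theorem 4(i), using Theorem 5 in place of (3) and $\eta=\min(d+1,\,d+2-d^2a)$.

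For (ii), Theorem 1 excludes $K<K_0$. The level VVV has $q=(d+1)(d+2)/2$. For $K\ge K_0$, Theorem 5 shows that the difference between the BIC values at $K$ and at $K_0$ is

$$\bigl((d^2a-q)(K-K_0)+o(1)\bigr)\log N .$$

Both assertions follow. ∎
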